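\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\Gv}{\Gamma_{\bm{v}}}
\newcommand{\Gp}{\Gamma_{\varphi}}
\newcommand{\Src}{\mathcal{S}}
\newcommand{\Lift}{\mathcal{W}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\overline{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
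\numberwithin{equation}{section}

\begin{document}

\title{Global weak solutions of a Cahn--Hilliard--Darcy tumour model with general potentials and solution dependent volume sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Cahn--Hilliard--Darcy system for tumour growth, coupled to a parabolic nutrient equation by chemotaxis, active transport and source terms. We construct global weak solutions in two and three dimensions for semiconvex potentials of arbitrary growth, for chemotaxis of any strength, and for proliferation terms that grow linearly in the nutrient. The volume source may depend on the solution and grow linearly, provided that it is bounded from below. For singular potentials, the solution exists until the mean of the phase field reaches the boundary of the admissible interval, and a sign condition on the sources rules this out. Examples without any global weak solution show that the lower bound on the volume source and our growth condition on the nutrient source cannot be relaxed by any power.
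\end{abstract}

\section{Introduction}
Diffuse interface models treat a tumour and its host tissue as two phases of a mixture whose growth is fed by a nutrient. This paper is about the model of Garcke, Lam, Sitka and Styles \cite{GLSS}. For a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, the equations in $Q:=\Omega\times(0,T)$ are
\begin{subequations}\label{sys}
\begin{align}
\Div\bv&=\Gv,\label{sys:div}\\
\bv&=-K(\nabla p-(\mu+\chi\sigma)\nabla\ph),\label{sys:darcy}\\
\pd_t\ph+\Div(\ph\bv)&=\Div(m(\ph)\nabla\mu)+\Gp,\\
\mu&=A\Psi'(\ph)-B\Delta\ph-\chi\sigma,\\
\pd_t\sigma+\Div(\sigma\bv)&=\Div(n(\ph)(D\nabla\sigma-\chi\nabla\ph))-\Src.
\end{align}
\end{subequations}
The unknowns are the velocity $\bv$, the pressure $p$, the phase field $\ph$, its chemical potential $\mu$, and the nutrient $\sigma$. The values $\ph=1$ and $\ph=-1$ stand for tumour and host tissue. The functions $m,n$ are mobilities, $K$ is a permeability, and $\chi$ measures chemotaxis and active transport. The standard potential is the quartic $\Psi(s)=\frac14(1-s^2)^2$.

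We prescribe $\ph(0)=\ph_0$, $\sigma(0)=\sigma_0$ and, on $\Sigma:=\pd\Omega\times(0,T)$,
\begin{equation}\label{bc}
\pd_{\bm n}\ph=\pd_{\bm n}\mu=0,\qquad n(\ph)D\pd_{\bm n}\sigma=b(\sigma_\infty-\sigma),\qquad \bv\cdot\bm n=\frac1{|\pd\Omega|}\io\Gv.
\end{equation}
The last condition lets the net volume produced in $\Omega$ leave uniformly through the boundary. When $\Gv$ has zero mean, it is the usual no-flux condition.

Two families of sources are in common use. The first is proposed in \cite{GLSS}:
\begin{equation}\label{src1}
\Gp=\rho\,\Gamma,\qquad \Gv=\alpha\,\Gamma,\qquad \Src=\lambda_c h(\ph)\sigma,\qquad \Gamma=h(\ph)(\lambda_p\sigma-\lambda_a).
\end{equation}
Here $h\ge0$ is a bounded Lipschitz function with $h(-1)=0$ and $h=1$ on $[1,\infty)$, the rates $\lambda_p,\lambda_a,\lambda_c$ are positive, and $\rho$ and $\alpha$ are the sum and the difference of the reciprocal densities, so that $|\alpha|<\rho$. The second comes from \cite{HZO}:
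\begin{equation}\label{src2}
\Gp=\Src=P(\ph)(D\sigma+\chi(1-\ph)-\mu),\qquad P\ge0.
\end{equation}

Garcke and Lam \cite[Thm.~2.1]{GL} proved the existence of global weak solutions to \eqref{sys}--\eqref{bc} under four restrictions.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\Psi$ has quadratic growth, unless $\Gp$ contains a term $-\Theta_\ph\mu$ with $\inf\Theta_\ph>0$. In that case growth of order less than six is allowed.
\item $\Gv$ is a prescribed function with zero mean.
\item $A>2\chi^2/(DR_1)$, where $\Psi(s)\ge R_1s^2-R_2$.
\item\label{R4} $\Gp$ and $\Src$ are affine in $\mu$.
\end{enumerate}
In particular, the quartic potential with the sources \eqref{src1} is excluded, even for $\alpha=0$. The same is true of the result in \cite{GLN} for the model without flow.

If the nutrient equation is replaced by a quasi-static one, a maximum principle gives $0\le\sigma\le1$, and the sources \eqref{src1} become bounded. In that setting, solution dependent $\Gv$ were treated in \cite{GLS} and singular potentials in \cite{EL}. The parabolic equation with active transport has no maximum principle. For it, solution dependent $\Gv$ were treated by Ebenbeck and Garcke \cite{EG} with Brinkman's law, and by Knopf and Signori \cite{KS} with Darcy's law, several phases and a Dirichlet condition for the pressure. These are the closest results that we know of. Both require $\Gv$ to be bounded, and both keep a restriction of type \ref{R1}. See also \cite{BF} for Forchheimer's law.

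One would like to remove \ref{R1}--\ref{R4} altogether and assume only linear growth of the three sources. We show that this is false, for two independent reasons (Theorem~\ref{thm:non}). We then show that \ref{R1}--\ref{R4} can all be removed for semiconvex potentials under two conditions that exclude these obstructions (Theorems~\ref{thm:reg} and~\ref{thm:sing}). One is a lower bound on $\Gv$. The other limits the dependence of $\Src$ on $\mu$, and is void if $\Src$ does not depend on $\mu$.

The difficulty behind \ref{R1} is the product of the means of $\mu$ and $\Gp$ in the energy identity, which is superlinear in the energy. We therefore begin with a lower order estimate, obtained by testing with $\Phi'(\ph)$, where $\Phi''=1/m$. This is the entropy of \cite{ElG}. We borrow the idea of using it before the energy from Garcke, Lam, N\"urnberg and Signori \cite{GLNS}, who treat a single Cahn--Hilliard equation with a Lipschitz source. Our observation is that the entropy estimate closes for the coupled system. The solenoidal part of the velocity drops out, the rest enters only through the negative part of $\Gv$, and the resulting bound on $\Delta\ph$ controls both chemotaxis and active transport.

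Section~\ref{sec:main} contains the assumptions and results. The approximation is set up in Section~\ref{sec:gal}, estimated in Section~\ref{sec:est}, and removed in Section~\ref{sec:lim}. Section~\ref{sec:asy} treats asymptotic limits, Section~\ref{sec:non} the counterexamples, and Section~\ref{sec:dis} what remains open.

\paragraph{Notation.}
Function spaces are over $\Omega$, and $L^p(X)$ means $L^p(0,T;X)$. We write $\norm{\cdot}$ and $\norm{\cdot}_{\pd\Omega}$ for the norms of $L^2$ and $L^2(\pd\Omega)$, $\mean z$ for the spatial mean of $z$, and $H^2_N:=\{z\in H^2:\pd_{\bm n}z=0\}$. Throughout,
\[
\omega:=\mu+\chi\sigma,\qquad \ell:=1+|\ph|+|\sigma|,\qquad \kappa(g):=\frac1{|\pd\Omega|}\io g.
\]

\paragraph{Useful preliminaries.}
For $d\le3$ we have the standard interpolation inequalities
\begin{equation}\label{GN}
\begin{gathered}
\norm{z}_{L^3}^2+\norm{z}_{\pd\Omega}^2\le C\norm z\norm{z}_{H^1},\qquad
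\norm{z}_{L^4}^2\le C\norm z^{1/2}\norm z_{H^1}^{3/2},\\
\norm z_{L^\infty}^2\le C\norm z_{H^1}\norm z_{H^2},\qquad
\norm z_{L^\infty}^2\le C\norm z_{L^6}\norm z_{W^{1,6}}.
\end{gathered}
\end{equation}
The first two and Young's inequality give, for $0\le f\in L^2$, $z\in H^1$ and $\delta>0$,
\begin{equation}\label{compr}
\io fz^2+\kappa(f)\norm z_{\pd\Omega}^2\le\delta\norm{\nabla z}^2+C_\delta(1+\norm f^4)\norm z^2.
\end{equation}
We use the following form of \cite[\S8, Cor.~4]{Simon}. Let $X_0\subset X\subset X_1$ be Banach spaces, with the first embedding compact. A set that is bounded in $L^p(X_0)$, with time derivatives bounded in $L^r(X_1)$ for some $r>1$, is relatively compact in $L^p(X)$ if $p<\infty$, and in $C^0([0,T];X)$ if $p=\infty$.

A field $\bv\in\bm L^2$ has divergence $g\in L^2$ and normal trace $\kappa(g)$ exactly when
\begin{equation}\label{green}
\io\bv\cdot\nabla\zeta=-\io g\zeta+\kappa(g)\ib\zeta\qquad\forall\zeta\in H^1.
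\end{equation}
Let $\Lift g$ be the unique gradient field satisfying \eqref{green}. Let $\Proj$ be the orthogonal projection onto $\bm L^2_{\rm div}$, the space of fields satisfying \eqref{green} with $g=0$. Elliptic regularity for the Neumann problem shows that $\Lift:L^2\to\bm H^1$ and $\Proj:\bm H^1\to\bm H^1$ are bounded. For $K>0$, equations \eqref{sys:div}--\eqref{sys:darcy} with the last condition in \eqref{bc} are equivalent to
\begin{equation}\label{darcy}
\bv=\Lift\Gv+K\Proj(\omega\nabla\ph),
\end{equation}
and the pressure, normalised by $\mean p=0$, is recovered from
\begin{equation}\label{press}
\nabla p=\omega\nabla\ph-\Proj(\omega\nabla\ph)-K^{-1}\Lift\Gv.
\end{equation}
We work with \eqref{darcy}, which also makes sense for $K=0$.

\section{Main results}\label{sec:main}

\begin{assump}\label{ass}\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item\label{A1} $\Omega$ has a $C^3$-boundary, $T,A,B,D>0$ and $K,\chi,b\ge0$. The mobilities are continuous on $\R$, with $0<m_0\le m\le m_1$ and $0<n_0\le n\le n_1$.
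\item\label{A2} $\Psi=\hat\beta+\hat\pi$, where $\hat\beta:\R\to[0,\infty]$ is convex and lower semicontinuous with $\hat\beta(0)=0$, and $\hat\pi\in C^1(\R)$ has a Lipschitz derivative $\pi$. We write $\beta:=\pd\hat\beta$, $I$ for the interior of $\{\hat\beta<\infty\}$, and $\beta^\circ(s):=\inf\{|\xi|:\xi\in\beta(s)\}\in[0,\infty]$.
\item\label{A3} $\Gp=\Lambda_\ph-\Theta_\ph\mu$ and $\Src=\Lambda_S-\Theta_S\mu$, where $\Lambda_i,\Theta_i$ are continuous functions of $(\ph,\mu,\sigma)\in\R^3$ with
\[
|\Lambda_i|\le R_0\ell,\qquad|\Theta_i|\le R_0\quad(i\in\{\ph,S\}),\qquad\Theta_\ph\ge0.
\]
\item\label{A4} $\Gv:(0,T)\times(L^2)^3\to L^2$ is measurable in $t$ and continuous in $(\ph,\mu,\sigma)$. There is $0\le\gamma\in L^4(L^2)$ such that, for a.e.\ $t$ and all $(\ph,\mu,\sigma)\in(L^2)^3$,
\[
-\gamma(t)\le\Gv(t,\ph,\mu,\sigma)\le\gamma(t)+R_0(|\ph|+|\sigma|)\quad\text{a.e.\ in }\Omega.
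\]
If $\beta$ is multivalued, then $\Lambda_i$, $\Theta_i$ and $\Gv$ do not depend on $\mu$.
\item\label{A5} At least one of the following holds:
\begin{enumerate}[label=$\mathrm{\arabic*.}$]
\item $|\Theta_S|\,\beta^\circ(\ph)\le R_0\ell$, with the convention $0\cdot\infty=0$;
\item $\Lambda_\ph^2\le R_0\Theta_\ph\ell^2$ and $\Theta_S^2\le R_0\Theta_\ph$, and $\Gv$ has zero mean and satisfies $\Gv\le\gamma$.
\end{enumerate}
\item\label{A6} $\ph_0\in H^1$, $\hat\beta(\ph_0)\in L^1$, $\mean{\ph_0}\in I$, $\sigma_0\in L^2$ and $\sigma_\infty\in L^2(\Sigma)$.
\end{enumerate}
\end{assump}

Every $\Psi\in C^2(\R)$ with $\Psi''$ bounded from below satisfies \ref{A2} with $I=\R$. No growth or coercivity is required. The logarithmic and double obstacle potentials satisfy \ref{A2} with $I=(-1,1)$. Since $\Lambda_i$ and $\Theta_i$ may depend on $\mu$, \ref{A3} is a growth and sign condition, and does not impose \ref{R4}.

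Condition \ref{A4} admits any prescribed function in $L^4(L^2)$. It admits $G-\mean G$ for any bounded continuous $G(\ph,\sigma)$, in which case the no-flux condition is retained. It also admits the unbounded source
\begin{equation}\label{plus}
\Gv=\alpha h(\ph)(\lambda_p\sigma^+-\lambda_a),\qquad\alpha\ge0,\quad\sigma^+:=\max\{\sigma,0\}.
\end{equation}

The first case of \ref{A5} holds for every potential if $\Theta_S=0$, as in \eqref{src1}. It holds for every $\Theta_S$ if $\Psi''$ is bounded, since we may then take $\hat\beta=0$. For $\Gv$ with zero mean and $|\Gv|\le\gamma$, the second case covers $\inf\Theta_\ph>0$, and also \eqref{src2} with any bounded continuous $P\ge0$. Thus the hypotheses of \cite[Thm.~2.1]{GL} imply ours whenever $\Psi''$ is bounded from below.

\begin{defn}\label{def}
A weak solution on $[0,T]$ is a quintuple $(\ph,\xi,\mu,\sigma,\bv)$ with
\begin{gather*}
\ph\in L^\infty(H^1)\cap L^4(H^2_N)\cap L^2(W^{2,6})\cap W^{1,\frac85}(0,T;(H^1)^*),\qquad\xi\in L^2(L^6),\\
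\sigma\in L^\infty(L^2)\cap L^2(H^1)\cap W^{1,\frac54}(0,T;(W^{1,5})^*),\qquad\mu\in L^2(H^1),\qquad\bv\in L^2(\bm L^2),
\end{gather*}
such that $\ph(0)=\ph_0$, $\sigma(0)=\sigma_0$, \eqref{darcy} holds,
\begin{equation}\label{wmu}
\omega=A(\xi+\pi(\ph))-B\Delta\ph,\qquad\xi\in\beta(\ph)\qquad\text{a.e.\ in }Q,
\end{equation}
and, with $\kappa=\kappa(\Gv)$, for a.e.\ $t$ and all $\zeta\in H^1$, $\phi\in W^{1,5}$,
\begin{subequations}\label{weak}
\begin{align}
\langle\pd_t\ph,\zeta\rangle&=\io\big[(\ph\bv-m(\ph)\nabla\mu)\cdot\nabla\zeta+\Gp\zeta\big]-\kappa\ib\ph\zeta,\label{wphi}\\
\langle\pd_t\sigma,\phi\rangle&=\io\big[(\sigma\bv-n(\ph)(D\nabla\sigma-\chi\nabla\ph))\cdot\nabla\phi-\Src\phi\big]+\ib\big(b(\sigma_\infty-\sigma)-\kappa\sigma\big)\phi.\label{wsig}
\end{align}
\end{subequations}
\end{defn}

\begin{thm}[Regular potentials]\label{thm:reg}
Let Assumption~\ref{ass} hold with $I=\R$. Then there is a weak solution on $[0,T]$ with
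\begin{equation}\label{bound}
\begin{gathered}
\norm\ph_{L^\infty(H^1)\cap L^4(H^2)\cap L^2(W^{2,6})}+\norm\xi_{L^2(L^6)}+\norm\mu_{L^2(H^1)}+\norm\sigma_{L^\infty(L^2)\cap L^2(H^1)}\le C,\\
\norm{\bv-\Lift\Gv}_{L^2(Q)}\le CK^{1/2},
\end{gathered}
\end{equation}
where $C$ is independent of $K$ and stays bounded when $\chi$ and $b$ do. Moreover, every weak solution satisfies
\begin{equation}\label{extra}
\sigma\in C^0([0,T];L^2),\qquad\bv\in L^{\frac87}(\bm H^1),\qquad p\in L^{\frac85}(H^1)\cap L^{\frac87}(H^2)\ \text{ if }K>0.
\end{equation}
If $\Psi\in C^2(\R)$ and $|\Psi''(s)|\le C(1+s^4)$, then also $\ph\in L^2(H^3)$.
\end{thm}

The theorem applies to the quartic potential with $\Gp$, $\Src$ from \eqref{src1} and $\Gv$ from \eqref{plus}, for all $\chi\ge0$. The continuity of $\sigma$ in \eqref{extra} improves on \cite{GL}, where $\sigma_0$ is attained in $(H^1)^*$.

For singular potentials some further condition is needed. For instance, $\Gp=1$ and $\Gv=0$ force $\mean\ph(t)=\mean{\ph_0}+t$. The next theorem says that the mean is the only obstruction.

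\begin{thm}[Singular potentials]\label{thm:sing}
Let Assumption~\ref{ass} hold with $I\ne\R$. Then either there is a weak solution on $[0,T]$, or there are $T_*\in(0,T]$ and a quintuple that is a weak solution on $[0,\tau]$ for all $\tau<T_*$, with
\begin{equation}\label{hit}
\liminf_{t\uparrow T_*}\dist(\mean\ph(t),\pd I)=0.
\end{equation}
There is a weak solution on $[0,T]$ if $I=(-1,1)$ and, for some $c_0>0$ and both choices of sign,
\begin{equation}\label{sign}
\Gv\mp\Gp\ge c_0-R_0(1\mp\ph)(1+|\sigma|)\qquad\text{whenever }|\ph|\le1.
\end{equation}
The regularity \eqref{extra} holds on each interval of existence $[0,\tau]$.
\end{thm}

Condition \eqref{sign} is modelled on one used in \cite{EL} for a quasi-static nutrient. It holds for $\Gp=\rho\Gamma$ and $\Gv=\alpha\Gamma$ with $0\le\alpha<\rho$ and $\Gamma=\lambda_p(1-\ph^2)\sigma^+-\lambda_a\ph$, extended constantly in $\ph$ outside $[-1,1]$.

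\begin{thm}[Asymptotic limits]\label{thm:asy}
Let Assumption~\ref{ass} hold with $I=\R$, and let $(K_j,\chi_j,b_j)\to(K,\chi,b)$ in $[0,\infty)^3$, with all other data fixed. A subsequence of the solutions from Theorem~\ref{thm:reg} converges weakly-$*$, in the spaces in \eqref{bound}, to a weak solution with parameters $(K,\chi,b)$. If $K=0$, the velocities converge strongly in $L^2(Q)$ to $\Lift\Gv$.
\end{thm}

For $K=0$ and $\Gv=0$ we obtain the model without flow, so the growth restriction on $\Psi$ in \cite{GLN} is not needed for existence.

\begin{thm}[Non-existence]\label{thm:non}
Let \ref{A1} hold with $b=0$ and $m=1$, let $\Psi(s)=\frac14(1-s^2)^2$, and let $0<\nu\le1$. In each of the following cases there is no weak solution on $[0,T]$ if $T$ is large.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item $\Gv=-(1+\sigma^2)^{\nu/2}$, $\Gp=\Src=0$, and $(\ph_0,\sigma_0)=(0,1)$.
\item $\Gv=0$, $\Gp=\sigma$, $\Src=-(1+\ph^2)^{\nu/2-1}(\mu+\chi\sigma)$, and $(\ph_0,\sigma_0)=(2,1)$.
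\item The sources are \eqref{src1} with $\alpha\neq0$, and the data are constant. Here $\ph_0=1$ and $\sigma_0$ is large if $\alpha<0$, while $\ph_0=\rho/\alpha$ and $-\sigma_0$ is large if $\alpha>0$.
\end{enumerate}
\end{thm}

In (a) only the lower bound in \ref{A4} fails, so $-\gamma$ cannot be replaced by $-\gamma-R_0|\sigma|^\nu$ for any $\nu>0$. In (b) only \ref{A5} fails, so in its first case $\ell$ cannot be replaced by $\ell^{1+\nu}$ for any $\nu>0$. By (c), neither the positive part nor the sign of $\alpha$ in \eqref{plus} can be dropped.

\section{Galerkin approximation}\label{sec:gal}
The entropy estimate needs a test function that is not admissible in a Galerkin scheme. We therefore introduce a regularised problem for which it is admissible, and solve that problem by the Galerkin method.

Let $N\in\N$ and $\eps=1/N$. Let $\hat\beta_\eps$ be the Moreau--Yosida approximation of $\hat\beta$, and set $\Psi_\eps:=\hat\beta_\eps+\hat\pi$. By \cite[Chap.~II]{Brezis}, $\beta_\eps:=\hat\beta_\eps'$ is non-decreasing and Lipschitz, and
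\begin{equation}\label{yos}
\beta_\eps(0)=0,\qquad0\le\hat\beta_\eps\le\hat\beta,\qquad|\beta_\eps|\le\beta^\circ,\qquad\beta_\eps(s)\in\beta(s-\eps\beta_\eps(s)).
\end{equation}
Smooth compactly supported solenoidal fields are dense in $\bm L^2_{\rm div}$ \cite[Thm.~I.1.4]{Temam}. Fix an orthonormal basis of such fields, and let $\Proj_\eps$ be the orthogonal projection onto the span of the first $N$. The \emph{regularised problem} consists of the initial conditions, the relations
\begin{equation}\label{regp}
\omega=A\Psi_\eps'(\ph)-B\Delta\ph,\qquad g=\min\{\Gv(t,\ph,\mu,\sigma),\gamma+N\},\qquad\bv=\Lift g+K\Proj_\eps(\omega\nabla\ph),
\end{equation}
and \eqref{weak} with $\kappa=\kappa(g)$ for all $\zeta,\phi\in H^1$. Note that $g$ obeys the bounds in \ref{A4}, that $|g|\le\gamma+N$, and that $\bv$ satisfies \eqref{green}.

\begin{lemma}\label{lem:regex}
The regularised problem has a solution on $[0,T]$ with
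\[
\ph\in L^\infty(H^1)\cap L^2(H^2_N),\qquad\omega,\sigma\in L^2(H^1),\qquad\pd_t\ph,\pd_t\sigma\in L^2((H^1)^*).
\]
\end{lemma}

We call such a solution a \emph{regularised solution}. It satisfies
\begin{equation}\label{chain}
\ddt\io F(z)=\langle\pd_tz,F'(z)\rangle\quad(z\in\{\ph,\sigma\}),\qquad\ddt\norm{\nabla\ph}^2=-2\langle\pd_t\ph,\Delta\ph\rangle
\end{equation}
whenever $F'$ is Lipschitz. The first identity follows by mollification in time. The second follows by expansion in Neumann eigenfunctions, because $\Delta\ph\in L^2(H^1)$ by \eqref{regp}.

To prove Lemma~\ref{lem:regex}, let $E_k$ be the span of the first $k$ eigenfunctions of the Neumann Laplacian, and $\Pi_k$ the $L^2$-projection onto $E_k$. These projections are uniformly bounded on $H^1$ and on $H^2_N$. A \emph{Galerkin solution} is an absolutely continuous pair $\ph,\sigma$ with values in $E_k$ and initial values $\Pi_k\ph_0,\Pi_k\sigma_0$ which satisfies \eqref{weak} for all $\zeta,\phi\in E_k$. Here we use \eqref{regp} with $\Pi_k\Psi_\eps'(\ph)$ in place of $\Psi_\eps'(\ph)$, so that $\omega$, $\mu$, $g$ and $\bv$ are explicit functions of $(t,\ph,\sigma)$.

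This is a system of ordinary differential equations. Its right-hand side is measurable in $t$ and continuous in the unknowns, and on bounded sets it is bounded by a multiple of $1+\norm{\gamma(t)}+\norm{\sigma_\infty(t)}_{\pd\Omega}$. By Carath\'eodory's theorem it has a local solution, which continues as long as it stays bounded. The proof of Lemma~\ref{lem:regex} is completed in Section~\ref{sec:comp}.

\section{A priori estimates}\label{sec:est}
Unless stated otherwise, constants are independent of $k$, $\eps$ and $K$, and stay bounded when $\chi$ and $b$ do. We set
\[
a:=1+\norm\gamma^4+\norm{\sigma_\infty}_{\pd\Omega}^2\in L^1(0,T),\quad\bw:=\Lift g,\quad\bu:=\bv-\bw,\quad\mathcal D:=K\norm{\Proj_\eps(\omega\nabla\ph)}^2,
\]
so that $\norm\bu^2=K\mathcal D$.

\subsection{A differential inequality}\label{sec:diff}
This subsection applies both to Galerkin solutions and to regularised solutions.

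Test \eqref{wsig} with $\sigma$. Since $\bv(t)\in\bm L^6$, formula \eqref{green} extends to $\zeta=\sigma^2\in W^{1,3/2}$, and we obtain
\begin{multline*}
\ddt\norm\sigma^2+2D\io n(\ph)|\nabla\sigma|^2=2\chi\io n(\ph)\nabla\ph\cdot\nabla\sigma-2\io\Src\sigma\\
+2b\ib(\sigma_\infty-\sigma)\sigma-\io g\sigma^2-\kappa(g)\norm\sigma_{\pd\Omega}^2.
\end{multline*}
Since $g\ge-\gamma$, the last two terms are controlled by \eqref{compr} with $f=\gamma$. Also $-\Src\sigma\le\Theta_S\sigma\omega+C\ell^2$. Young's inequality then gives
\begin{equation}\label{nut}
\ddt\norm\sigma^2+Dn_0\norm{\nabla\sigma}^2\le2\io\Theta_S\sigma\omega+C\norm{\nabla\ph}^2+Ca\norm\ell^2.
\end{equation}

Choose $L,L'>0$ with $A\hat\pi(s)+\frac L2s^2+L'\ge1+s^2$ on $\R$, and set
\[
\mathcal F:=\io\Big(A\Psi_\eps(\ph)+\frac B2|\nabla\ph|^2+\frac L2\ph^2+L'\Big).
\]
Test \eqref{wphi} with $\zeta=\omega+L\ph$. By \eqref{green}, the two convective terms sum to $-\io(\bu\cdot\nabla\ph+\Div(\ph\bw))\zeta$. Since $\io\ph\,\bu\cdot\nabla\ph=0$ and $\io\omega\,\bu\cdot\nabla\ph=\mathcal D$, we get
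\begin{equation}\label{en}
\mathcal F'+\io m(\ph)\nabla(\omega-\chi\sigma)\cdot\nabla(\omega+L\ph)+\mathcal D=\io(\Gp-\Div(\ph\bw))(\omega+L\ph).
\end{equation}
The integral on the left is at least $\frac{m_0}2\norm{\nabla\omega}^2-C_1\norm{\nabla\sigma}^2-C\norm{\nabla\ph}^2$ for some $C_1>0$. On the right we write $\Gp=\Lambda_\ph+\chi\Theta_\ph\sigma-\Theta_\ph\omega$ and use
\begin{equation}\label{lift}
\norm{\ph\bw}+\norm{\Div(\ph\bw)}_{L^{6/5}}\le C\norm g\norm\ph_{H^1},
\end{equation}
which follows from $\norm\bw_{H^1}\le C\norm g$ and $H^1\subset L^6$.

As in \cite{GLS}, we add a large multiple of the nutrient estimate. Set $Z:=(C_1+1)/(Dn_0)$ and $Y:=\mathcal F+Z\norm\sigma^2$, so that $\norm\ell^2+\norm{\nabla\ph}^2\le CY$. Adding $Z$ times \eqref{nut} to \eqref{en} gives
\begin{equation}\label{master}
Y'+\frac{m_0}2\norm{\nabla\omega}^2+\io\Theta_\ph\omega^2+\norm{\nabla\sigma}^2+\mathcal D\le\io(f-\Div(\ph\bw))\omega+C(a+\norm g)Y,
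\end{equation}
where
\[
f:=\Lambda_\ph+\Theta_\ph(\chi\sigma-L\ph)+2Z\Theta_S\sigma,\qquad|f|\le C\ell.
\]

\begin{lemma}\label{lem:close}
Suppose that, a.e.\ on $(0,\tau)$,
\begin{equation}\label{hyp}
\norm g\le\norm\gamma+M,\qquad|\mean\omega|\le M(\norm{\nabla\omega}+Y^{1/2}).
\end{equation}
Then
\[
\sup_{[0,\tau]}Y+\int_0^\tau\big(\norm\omega_{H^1}^2+\norm{\nabla\sigma}^2+\mathcal D\big)\le C(M)\,Y(0).
\]
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\norm\omega_{H^1}\le C(M)(\norm{\nabla\omega}+Y^{1/2})$. By \eqref{lift}, the integral on the right of \eqref{master} is at most
\[
C(1+\norm g)Y^{1/2}\norm\omega_{H^1}\le\frac{m_0}4\norm{\nabla\omega}^2+C(M)\,aY.
\]
Now apply Gronwall's inequality.
\end{proof}

Finally, multiply the equation for $\omega$ by $-\Delta\ph$, which lies in $E_k$ in the Galerkin case. As $\beta_\eps$ is non-decreasing and $\pi$ is Lipschitz,
\begin{equation}\label{H2}
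B\norm{\Delta\ph}^2\le\io\nabla\omega\cdot\nabla\ph+C\norm{\nabla\ph}^2.
\end{equation}

For a Galerkin solution, \eqref{hyp} holds with $M$ depending on $\eps$ but not on $k$, because $|g|\le\gamma+N$ and $\Psi_\eps'$ is Lipschitz. Also $Y(0)$ is bounded in $k$. Hence Galerkin solutions exist on $[0,T]$, and for fixed $\eps$ they are bounded in the norm
\begin{equation}\label{B}
\norm\ph_{L^\infty(H^1)\cap L^2(H^2)}+\norm\omega_{L^2(H^1)}+\norm\sigma_{L^\infty(L^2)\cap L^2(H^1)}+\norm\bv_{L^2(Q)}.
\end{equation}

\subsection{Estimation of the source terms}
In the rest of this section we consider regularised solutions and verify \eqref{hyp} uniformly in $\eps$. By \eqref{yos} and \ref{A6}, $Y(0)\le C$. The main step is the following bound.

\begin{lemma}\label{lem:first}
Every regularised solution satisfies
\begin{equation}\label{first}
\sup_{[0,T]}\big(\norm\ph^2+\norm\sigma^2\big)+\int_0^T\norm{\Delta\ph}^2\le C,\qquad\norm{g(t)}\le\norm{\gamma(t)}+C.
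\end{equation}
\end{lemma}

\begin{proof}
The second bound follows from the first and \ref{A4}.

\emph{First case of \ref{A5}.} Define $\Phi$ by $\Phi''=1/m$ and $\Phi(0)=\Phi'(0)=0$. Then $\Phi'(s)$ has the sign of $s$, and
\[
|\Phi'(s)|\le\frac{|s|}{m_0},\qquad\frac{s^2}{2m_1}\le\Phi(s)\le\frac{s^2}{2m_0},\qquad0\le s\Phi'(s)-\Phi(s)=\int_0^s\frac{r\,\mathrm dr}{m(r)}\le\frac{s^2}{2m_0}.
\]
Test \eqref{wphi} with $\Phi'(\ph)$. Using \eqref{chain}, and \eqref{green} with $\zeta=\ph\Phi'(\ph)-\Phi(\ph)$, we find
\[
\ddt\io\Phi(\ph)+\io\nabla\mu\cdot\nabla\ph=\io\Gp\Phi'(\ph)-\io g\big(\ph\Phi'(\ph)-\Phi(\ph)\big)-\kappa(g)\ib\Phi(\ph).
\]
The velocity no longer appears. Since $g\ge-\gamma$, \eqref{compr} bounds the last two terms by $\norm{\nabla\ph}^2+Ca\norm\ph^2$. By \eqref{H2},
\[
\io\nabla\mu\cdot\nabla\ph\ge B\norm{\Delta\ph}^2-C\norm{\nabla\ph}^2-\chi\norm\sigma\norm{\Delta\ph}.
\]
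Both $\mu$ and $\omega$ differ from $A\beta_\eps(\ph)$ by at most $C(\ell+|\Delta\ph|)$. Moreover $\Theta_\ph\beta_\eps(\ph)\Phi'(\ph)\ge0$, and $|\Theta_S\beta_\eps(\ph)|\le R_0\ell$ by \eqref{yos} and \ref{A5}. Therefore, pointwise,
\[
\Gp\Phi'(\ph)+2\Theta_S\sigma\omega\le C\ell(\ell+|\Delta\ph|).
\]
We add \eqref{nut} and use $\norm{\nabla\ph}^2\le\norm\ph\norm{\Delta\ph}$ and Young's inequality. This gives
\[
\ddt\Big(\io\Phi(\ph)+\norm\sigma^2\Big)+\frac B2\norm{\Delta\ph}^2\le Ca\norm\ell^2\le Ca\Big(1+\io\Phi(\ph)+\norm\sigma^2\Big),
\]
and Gronwall's inequality yields \eqref{first}.

\emph{Second case of \ref{A5}.} Now $g=\Gv$, $|g|\le\gamma$, $\bw\cdot\bm n=0$ and $|f|\le C\Theta_\ph^{1/2}\ell$. Integration by parts and \eqref{lift} give
\[
\io(f-\Div(\ph\bw))\omega=\io f\omega+\io\ph\bw\cdot\nabla\omega\le\io\Theta_\ph\omega^2+\frac{m_0}4\norm{\nabla\omega}^2+CaY.
\]
So \eqref{master} bounds $\sup Y+\int_0^T\norm{\nabla\omega}^2$, and \eqref{H2} completes the proof.
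\end{proof}

\subsection{Higher order estimates}
\begin{lemma}\label{lem:second}
Let $J\subset I$ be a compact interval, and suppose that $\mean\ph(t)\in J$ for $0\le t\le\tau$. Then \eqref{bound} holds on $[0,\tau]$, with $\xi=\beta_\eps(\ph)$, with $g$ in place of $\Gv$, and with a constant $C_J$ that depends on $J$ but not on $\tau$. In addition,
\begin{equation}\label{holder}
|\mean\ph(t)-\mean\ph(s)|\le C_J|t-s|^{1/2}\qquad\text{for }s,t\in[0,\tau].
\end{equation}
\end{lemma}

\begin{proof}
We estimate $\mean\omega$ by the classical argument of \cite{KNP}. Choose $\delta>0$ with $J+[-\delta,\delta]\subset I$. For $r\in J$ and $s\in\R$, convexity and \eqref{yos} give
\[
C_J\ge\hat\beta_\eps(r\pm\delta)\ge\beta_\eps(s)(r\pm\delta-s),\qquad\text{hence}\qquad\delta|\beta_\eps(s)|\le\beta_\eps(s)(s-r)+C_J.
\]
Multiplying the equation for $\omega$ by $\ph-\mean\ph$ and using \eqref{first}, we get
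\[
A\io\beta_\eps(\ph)(\ph-\mean\ph)\le\io\big(\omega-\mean\omega-A\pi(\ph)\big)(\ph-\mean\ph)\le C(1+\norm{\nabla\omega}).
\]
Thus $|\mean\omega|\le C\norm{\Psi_\eps'(\ph)}_{L^1}\le C_J(1+\norm{\nabla\omega})$. Together with \eqref{first}, this proves \eqref{hyp}. Lemma~\ref{lem:close} now bounds $\ph$ in $L^\infty(H^1)$, $\omega$ and $\sigma$ in $L^2(H^1)$, and $\mathcal D$ in $L^1(0,\tau)$.

The remaining elliptic estimates are standard, compare \cite{GGW}. By \eqref{H2}, $\norm{\Delta\ph}^2\le C_J(1+\norm{\nabla\omega})$, which is the bound in $L^4(H^2)$. For a.e.\ $t$ the function $\ph$ is bounded, so we may multiply the equation for $\omega$ by $\beta_\eps(\ph)^5\in H^1$. This gives
\[
A\norm{\beta_\eps(\ph)}_{L^6}\le\norm{\omega-A\pi(\ph)}_{L^6}.
\]
Hence $\beta_\eps(\ph)$ and $\Delta\ph$ are bounded in $L^2(L^6)$, and $\ph$ is bounded in $L^2(W^{2,6})$ by elliptic regularity.

Finally, \eqref{wphi} with $\zeta=1$ reads $\ddt\io\ph=\io\Gp-\kappa(g)\ib\ph$. The right-hand side is bounded in $L^2(0,\tau)$, which gives \eqref{holder}.
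\end{proof}

\section{Passing to the limit}\label{sec:lim}

\subsection{Compactness}\label{sec:comp}
One argument serves for three kinds of sequences on a fixed time interval:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Galerkin solutions, with $k\to\infty$ and $\eps$ fixed;
\item\label{S2} regularised solutions, with $\eps\to0$;
\item\label{S3} weak solutions, with $(K_j,\chi_j,b_j)\to(K,\chi,b)$.
\end{enumerate}

\begin{lemma}\label{lem:comp}
Suppose that such a sequence is bounded in the norm \eqref{B}. Then a subsequence converges weakly-$*$ in the corresponding spaces, and $\ph_j\to\ph$ in $C^0([0,T];L^2)$. In case \ref{S1}, the limit is a regularised solution. In cases \ref{S2} and \ref{S3}, it is a weak solution, provided that the sequence is also bounded in the norms in the first line of \eqref{bound}.
\end{lemma}

\begin{proof}
We pass to subsequences without comment. Let $g_j$ be the volume source of the $j$th member, so that $\norm{g_j(t)}\le\norm{\gamma(t)}+C$, and let $\kappa_j=\kappa(g_j)$.

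\emph{Step 1: the phase field and the nutrient.} By \eqref{GN}, $\ph_j$ and $\sigma_j$ are bounded in $L^4(L^3)$, and their traces in $L^4(L^2(\pd\Omega))$. Hence $\ph_j\bv_j$ and $\sigma_j\bv_j$ are bounded in $L^{4/3}(\bm L^{6/5})$, and $\kappa_j\ph_j$ and $\kappa_j\sigma_j$ in $L^2(\Sigma)$. The sources are bounded in $L^2(Q)$. As $H^2\subset W^{1,6}$, \eqref{weak} bounds $\pd_t\ph_j$ and $\pd_t\sigma_j$ in $L^{4/3}((H^2_N)^*)$. Therefore
\[
\ph_j\to\ph\ \text{ in }C^0([0,T];L^2)\cap L^2(W^{1,4}),\qquad\sigma_j\to\sigma\ \text{ in }C^0([0,T];(H^2_N)^*)\cap L^2(L^4).
\]
Both converge a.e., and in $L^2(\Sigma)$ by \eqref{GN}. The initial conditions pass to the limit.

\emph{Step 2: the potential.} Set $\eta_j:=\omega_j+B\Delta\ph_j$. In case \ref{S1}, $\eta_j=A\Pi_k\Psi_\eps'(\ph_j)\to A\Psi_\eps'(\ph)$ in $L^2(Q)$.

In the other cases, $\eta_j=A(\xi_j+\pi(\ph_j))$, and $\xi_j\rightharpoonup\xi$ in $L^2(Q)$. Moreover $\xi_j\in\beta(\tilde\ph_j)$, where $\tilde\ph_j=\ph_j-\eps\xi_j$ in case \ref{S2} and $\tilde\ph_j=\ph_j$ in case \ref{S3}. We have $\tilde\ph_j\to\ph$ in $L^2(Q)$ and a.e. A maximal monotone graph is strongly-weakly closed, so \eqref{wmu} follows. If $\beta$ is single-valued, it is continuous on its domain. Then $\xi_j\to\xi$ a.e., and thus in $L^1(Q)$ by Vitali's theorem.

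\emph{Step 3: the chemical potential.} Suppose that $\beta$ is single-valued. By Steps 1 and 2, $\eta_j$ converges in $L^1(Q)$ and $\Delta\ph_j$ in $L^2((H^1)^*)$. Since $L^1\subset(H^2)^*$, we get $\omega_j\to\omega$ in $L^1((H^2)^*)$. Ehrling's inequality
\[
\norm z\le\delta\norm z_{H^1}+C_\delta\norm z_{(H^2)^*}
\]
and the bound in $L^2(H^1)$ improve this to convergence in $L^1(L^2)$. So $\mu_j\to\mu$ a.e.\ in $Q$, and in $L^2$ for a.e.\ $t$. If $\beta$ is multivalued, this step is not needed, by \ref{A4}.

\emph{Step 4: the equations.} The mobilities and the $\Theta_i$ converge boundedly a.e. The $\Lambda_i$ converge in $L^2(Q)$, by \ref{A3} and Vitali's theorem. So $\Gp$ and $\Src$ converge weakly in $L^2(Q)$ to the correct limits. For a.e.\ $t$, the continuity of $\Gv$ shows that $g_j(t)$ converges in $L^2$ to the volume source of the limit problem. In case \ref{S2} we also use $N\to\infty$ here. By dominated convergence, $g_j$ converges in $L^4(L^2)$.

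The product $\omega_j\nabla\ph_j$ converges weakly to $\omega\nabla\ph$ in $L^1(\bm L^2)$, since one factor converges weakly and the other strongly in $L^2(L^4)$. The projections are self-adjoint, and $\Proj_\eps\to\Proj$ strongly. Hence the formula for $\bv$ passes to the limit.

Every term of \eqref{weak} now converges when multiplied by a function in $C_c^\infty(0,T)$ and integrated in time. Here $\zeta,\phi\in\bigcup_kE_k$ in case \ref{S1}, and $\zeta,\phi\in H^2$ otherwise.

\emph{Step 5: the time derivatives.} In case \ref{S1}, the field $\bv-\Lift g$ takes values in a finite dimensional space of smooth fields, so it lies in $L^2(\bm L^\infty)$. Also $\Lift g\in L^4(\bm L^6)$. Thus $\ph\bv,\sigma\bv\in L^2(Q)$, and $\pd_t\ph,\pd_t\sigma\in L^2((H^1)^*)$.

In the other cases, interpolation gives $\ph\in L^8(L^\infty)$ and $\sigma\in L^{10/3}(Q)$. Thus $\ph\bv\in L^{8/5}(\bm L^2)$ and $\sigma\bv\in L^{5/4}(Q)$, which gives the time regularity in Definition~\ref{def}. In all cases, \eqref{weak} extends to the required test functions by density.
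\end{proof}

Case \ref{S1} and the bound in \eqref{B} for Galerkin solutions prove Lemma~\ref{lem:regex}.

\subsection{Continuity in time}
The nutrient of a weak solution is not an admissible test function in \eqref{wsig}. The resulting identity holds all the same. The proof uses the truncation method for parabolic equations with $L^1$ data, compare \cite{Por}.

\begin{lemma}\label{lem:ren}
Let $\bv\in L^2(\bm L^2)$ and $g\in L^4(L^2)$ satisfy \eqref{green} for a.e.\ $t$, and let $F\in L^2((H^1)^*)$. Suppose that $z\in L^\infty(L^2)\cap L^2(H^1)$ satisfies
\[
\pd_tz+\bv\cdot\nabla z+gz=F\qquad\text{in }L^1((W^{1,5})^*).
\]
Then $z\in C^0([0,T];L^2)$, the function $\norm z^2$ is absolutely continuous, and
\begin{equation}\label{ren}
\ddt\norm z^2=2\langle F,z\rangle-\io gz^2-\kappa(g)\norm z_{\pd\Omega}^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\pd_tz=F_1+F_2$ with $F_1:=F-gz$ and $F_2:=-\bv\cdot\nabla z\in L^1(Q)$. As $z\in L^4(L^3)$, we have $gz\in L^2(L^{6/5})$, so $F_1\in L^2((H^1)^*)$. Extend $z$ evenly and $F_1,F_2$ oddly across $t=0$ and $t=T$, and mollify in time on the scale $\delta$. The equation $\pd_tz^\delta=F_1^\delta+F_2^\delta$ may be tested with any function in $H^1\cap L^\infty$, since such a function is the limit, in $H^1$ and a.e., of uniformly bounded Lipschitz functions.

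Let $\mathcal T_M(r):=\max\{-M,\min\{M,r\}\}$ and $H_M(r):=\int_0^r\mathcal T_M$. Testing the equation for $e:=z^\delta-z^{\delta'}$ with $\mathcal T_1(e)$ gives
\[
\sup_{[0,T]}\io H_1(e)\le\frac1T\int_QH_1(e)+\norm{F_1^\delta-F_1^{\delta'}}_{L^2((H^1)^*)}\norm e_{L^2(H^1)}+\norm{F_2^\delta-F_2^{\delta'}}_{L^1(Q)}.
\]
The right-hand side tends to zero as $\delta,\delta'\to0$. Since $|r|\le(2H_1(r))^{1/2}+2H_1(r)$, it follows that $z^\delta\to z$ in $C^0([0,T];L^1)$. In particular, $z$ is weakly continuous in $L^2$.

Next, test with $\mathcal T_M(z^\delta)$ and let $\delta\to0$. Along a subsequence, $\mathcal T_M(z^\delta)\to\mathcal T_M(z)$ weakly in $L^2(H^1)$ and boundedly a.e. Using \eqref{green} with $\zeta=H_M(z)$, we obtain for all $0\le s<t\le T$
\[
\io H_M(z(t))-\io H_M(z(s))=\int_s^t\Big(\langle F_1,\mathcal T_M(z)\rangle+\io gH_M(z)-\kappa(g)\ib H_M(z)\Big).
\]
As $M\to\infty$, $\mathcal T_M(z)\to z$ in $L^2(H^1)$ and $H_M(z)\uparrow z^2/2$. By \eqref{GN}, $gz^2\in L^1(Q)$ and $\kappa(g)z^2\in L^1(\Sigma)$. Dominated convergence gives \eqref{ren} in integrated form. So $\norm z$ is continuous, and $z$ is strongly continuous in $L^2$.
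\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
By Lemma~\ref{lem:first}, the means of the regularised solutions stay in a fixed compact interval $J\subset\R=I$. So Lemma~\ref{lem:second} applies with $\tau=T$. Lemma~\ref{lem:comp} gives a weak solution, and \eqref{bound} follows by weak lower semicontinuity.

Now consider any weak solution, for any $I$. By \eqref{green} with $\zeta=\sigma\phi$, equation \eqref{wsig} has the form required in Lemma~\ref{lem:ren}. Hence $\sigma\in C^0([0,T];L^2)$. By \eqref{GN} and H\"older's inequality,
\begin{align*}
\norm{\omega\nabla\ph}&\le C\norm\omega_{H^1}\norm\ph_{H^1}^{1/2}\norm\ph_{H^2}^{1/2},\\
\norm{\omega\nabla\ph}_{H^1}&\le C\norm\omega_{H^1}\norm\ph_{W^{1,\infty}\cap W^{2,3}}\le C\norm\omega_{H^1}\norm\ph_{H^2}^{1/2}\norm\ph_{W^{2,6}}^{1/2}.
\end{align*}
The right-hand sides lie in $L^{8/5}(0,T)$ and $L^{8/7}(0,T)$, respectively. With \eqref{darcy} and \eqref{press}, this proves \eqref{extra}.

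If $|\Psi''(s)|\le C(1+s^4)$, then $\norm{\nabla\Psi'(\ph)}\le C(1+\norm\ph_{L^\infty}^4)\norm{\nabla\ph}$. This lies in $L^2(0,T)$, because $\ph\in L^8(L^\infty)$. So $\Delta\ph\in L^2(H^1)$, and $\ph\in L^2(H^3)$ by elliptic regularity.\qed

\subsection{Proof of Theorem~\ref{thm:sing}}
Choose compact intervals $J_i$ with union $I$, such that $\mean{\ph_0}$ lies in the interior of $J_1$ and $J_i$ in the interior of $J_{i+1}$. For the regularised solutions $\ph_\eps$, set
\[
\tau_i^\eps:=\sup\{\tau\le T:\mean{\ph_\eps}([0,\tau])\subset J_i\},\qquad\tau_0^\eps:=0.
\]
By \eqref{holder} with $J=J_{i+1}$, there are $\delta_i>0$, independent of $\eps$, such that
\[
\tau_{i+1}^\eps\ge\min\{T,\tau_i^\eps+\delta_i\}.
\]
Along a subsequence, $\tau_i^\eps\to\tau_i$ for every $i$. If some $\tau_i$ equals $T$, then $\tau_{i+1}^\eps=T$ for small $\eps$, and Lemmas~\ref{lem:second} and~\ref{lem:comp} give a weak solution on $[0,T]$.

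Otherwise the $\tau_i$ increase strictly to some $T_*\le T$, and for each $i$ we have $\tau_{i+1}^\eps\ge\tau_i$ when $\eps$ is small. The same lemmas and a diagonal argument give a quintuple that is a weak solution on every $[0,\tau_i]$. By uniform convergence,
\[
\mean\ph(\tau_i)=\lim_{\eps\to0}\mean{\ph_\eps}(\tau_i^\eps)\in\pd J_i.
\]
The limit inherits \eqref{first} on $[0,T_*)$. In particular $\mean\ph$ is bounded, and \eqref{hit} follows.

It remains to exclude \eqref{hit} when $I=(-1,1)$ and \eqref{sign} holds. By \eqref{wmu}, $|\ph|\le1$. Set $z:=1\mp\ph\in[0,2]$ and $y:=\io z$. Taking $\zeta=1$ in \eqref{wphi} and using $\io\Gv=\kappa|\pd\Omega|$, we get
\[
y'=\io(\Gv\mp\Gp)-\kappa\ib z\ge c_0|\Omega|-R_0\io z(1+|\sigma|)-|\kappa|\ib z.
\]
Since $z^2\le2z$, \eqref{first} gives $\io z(1+|\sigma|)\le Cy^{1/2}$. The trace theorem and interpolation of intermediate derivatives \cite[Thm.~5.2]{AF} give
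\[
\ib z\le C\norm z_{W^{1,1}}\le C\norm z_{L^1}^{1/2}\norm z_{W^{2,1}}^{1/2}\le Cy^{1/2}\norm z_{H^2}^{1/2}.
\]
By Young's inequality,
\[
y'\ge c_0|\Omega|-Cy^{1/2}\big(1+|\kappa|\norm z_{H^2}^{1/2}\big)\ge-C\big(1+\kappa^2\norm z_{H^2}\big)y.
\]
By \eqref{first}, $\kappa\in L^4(0,T_*)$ and $\norm z_{H^2}\in L^2(0,T_*)$, so the coefficient of $y$ is integrable. As $y(0)>0$, we conclude that $\inf_{[0,T_*)}y>0$ for both signs. This contradicts \eqref{hit}.\qed

\section{Asymptotic limits}\label{sec:asy}
We prove Theorem~\ref{thm:asy}. The constant in \eqref{bound} is uniform along the sequence. So case \ref{S3} of Lemma~\ref{lem:comp} applies, and the limit is a weak solution. By Step~4 of its proof, the volume sources $g_j$ converge to $\Gv$ in $L^4(L^2)$. If $K=0$, then
\[
\norm{\bv_j-\Lift\Gv}_{L^2(Q)}\le CK_j^{1/2}+C\norm{g_j-\Gv}_{L^2(Q)}\to0,
\]
which completes the proof.\qed

\section{Non-existence of global weak solutions}\label{sec:non}
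We prove Theorem~\ref{thm:non}. Spatially constant solutions are a known cause of blow-up for Cahn--Hilliard equations with reaction terms, see \cite{CMZ}. Since uniqueness of weak solutions is not available here, we must also show that no other weak solution starts from the same data.

In all three cases the sources have the form
\[
\Gv=G(\ph,\sigma),\qquad\Gp=\Lambda(\ph,\sigma),\qquad\Src=\Lambda_0(\ph,\sigma)-\theta(\ph)\omega.
\]
Here $G,\Lambda,\Lambda_0$ are locally Lipschitz with linear growth, and $\theta$ is bounded and Lipschitz. Let $(\ph_*,\sigma_*)$ be the maximal solution, on $[0,T_*)$, of
\begin{equation}\label{ode}
\begin{aligned}
\ph_*'&=\Lambda(\ph_*,\sigma_*)-\ph_*G(\ph_*,\sigma_*),\\
\sigma_*'&=A\theta(\ph_*)\Psi'(\ph_*)-\Lambda_0(\ph_*,\sigma_*)-\sigma_*G(\ph_*,\sigma_*),
\end{aligned}
\end{equation}
with the constant initial values $(\ph_0,\sigma_0)$.

\begin{lemma}\label{lem:uniq}
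Every weak solution satisfies $(\ph,\sigma)=(\ph_*,\sigma_*)$ for $t<\min\{T,T_*\}$.
\end{lemma}

\begin{proof}
Fix $\tau<\min\{T,T_*\}$, and let constants depend on $\tau$ and on the solution. Set $y:=\ph-\ph_*$, $z:=\sigma-\sigma_*$ and $g:=G(\ph,\sigma)\in L^\infty(L^2)$. A star denotes evaluation at $(\ph_*,\sigma_*)$. In the weak sense, with no-flux conditions for the diffusive terms,
\begin{align*}
\pd_ty+\bv\cdot\nabla y+gy&=\Delta\mu+f_1,\\
\pd_tz+\bv\cdot\nabla z+gz&=\Div(n(\ph)(D\nabla z-\chi\nabla y))+f_2,
\end{align*}
where
\begin{align*}
f_1&=\Lambda-\Lambda_*-\ph_*(G-G_*),\\
f_2&=A\big(\theta\Psi'-(\theta\Psi')_*\big)-B\theta\Delta y-(\Lambda_0-\Lambda_{0,*})-\sigma_*(G-G_*).
\end{align*}
On $[0,\tau]$ the pair $(\ph_*,\sigma_*)$ is bounded. The local Lipschitz continuity and the growth of the coefficients therefore give
\[
|f_1|\le C(|y|+|z|),\qquad|f_2|\le C\big((1+\ph^2)|y|+|z|+|\Delta y|\big).
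\]
Both $f_1$ and $f_2$ lie in $L^2(\Omega\times(0,\tau))$, so Lemma~\ref{lem:ren} applies to $y$ and to $z$. We bound the last two terms of \eqref{ren} by \eqref{compr} with $f=|g|$. Since $\Psi''\ge-1$,
\[
\io\nabla\mu\cdot\nabla y\ge B\norm{\Delta y}^2-A\norm{\nabla y}^2-\chi\norm z\norm{\Delta y}.
\]
Using $\norm{\nabla y}^2\le\norm y\norm{\Delta y}$ and Young's inequality, we obtain
\begin{align*}
\ddt\norm y^2+B\norm{\Delta y}^2&\le C(\norm y^2+\norm z^2),\\
\ddt\norm z^2&\le B\norm{\Delta y}^2+C(1+\norm\ph_{L^\infty}^2)(\norm y^2+\norm z^2).
\end{align*}
As $\ph\in L^2(L^\infty)$ and $y(0)=z(0)=0$, adding these and applying Gronwall's inequality gives $y=z=0$.
\end{proof}

It now suffices to show that $T_*<\infty$. Indeed, then $|\ph_*|+|\sigma_*|\to\infty$ as $t\uparrow T_*$, whereas $\norm\ph+\norm\sigma$ is bounded for a weak solution on $[0,T]$. By Lemma~\ref{lem:uniq}, no such solution exists for $T\ge T_*$.

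In case (a), $\sigma_*'=\sigma_*(1+\sigma_*^2)^{\nu/2}\ge\sigma_*^{1+\nu}$, so $T_*\le1/\nu$.

In case (b), $\ph_*'=\sigma_*$ and $\sigma_*'=A(1+\ph_*^2)^{\nu/2-1}(\ph_*^3-\ph_*)$. Hence $\ph_*\ge2$, $\ph_*'\ge1$ and $\ph_*''\ge c\ph_*^{1+\nu}$ for some $c>0$. Multiplying by $\ph_*'$ and integrating gives $\ph_*'\ge c'\ph_*^{1+\nu/2}$ for some $c'>0$, so $T_*<\infty$.

In case (c), as long as $\ph_*\ge1$,
\[
\ph_*'=(\rho-\alpha\ph_*)(\lambda_p\sigma_*-\lambda_a),\qquad\sigma_*'=-\alpha\lambda_p\sigma_*^2+(\alpha\lambda_a-\lambda_c)\sigma_*.
\]
When $-\alpha\sigma_0$ is large, $-\alpha\sigma_*$ increases and blows up in finite time. The condition $\ph_*\ge1$ persists, because $\ph_*$ increases if $\alpha<0$, and stays equal to $\rho/\alpha>1$ if $\alpha>0$.\qed

\section{Discussion}\label{sec:dis}

\paragraph{The potential and the sources.}
Theorem~\ref{thm:non} shows that \ref{A5} cannot be omitted, but we do not claim that its two cases exhaust the admissible sources. In particular, we do not know whether $|\Theta_S|\le C\Theta_\ph$ is sufficient. For \eqref{src1} with $\alpha>0$ and $\chi>0$, our counterexample starts from a negative nutrient. Active transport does not preserve the sign of $\sigma$, and we do not know whether $\sigma_0\ge0$ prevents blow-up. Finally, one situation of \cite[Thm.~2.1]{GL} lies outside Assumption~\ref{ass}, namely $\inf\Theta_\ph>0$ with $\Psi''$ unbounded from below.

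\paragraph{Boundary conditions for the velocity.}
Counterexamples (a) and (c) use the flow through the boundary. For volume sources with zero mean, the optimal growth is not determined here. Linear growth should again be too much: for $\chi=0$, $\ph=0$, $\Src=0$ and $\Gv=\mean\sigma-\sigma$, the system reduces to the chemotaxis model of J\"ager and Luckhaus \cite{JL}, whose classical solutions can blow up.

Our method does not cover the Dirichlet or Robin conditions for the pressure used in \cite{GLS,KS}. With those conditions the solenoidal part of $\bv$ has a non-zero normal trace, and no longer drops out of the entropy estimate.

\end{document}
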